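\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}%
{\begin{trivlist}\item[\hspace*{\labelsep}{\it Proof.\/}]}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{A note on scheduling with interval and resource restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two cases of makespan minimization under restricted
assignment. In the first, a machine is eligible for a job if it meets
the job's demand for each of a fixed number of resources. In the
second, the eligible machines of every job form an interval. It is
known that, unless $P=NP$, no ratio below $3/2$ is achievable for three
resources, none below $8/7$ for two resources, and none below $9/8$ for
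intervals~\cite{MPR}. We prove the bound $3/2$ for two resources, which
is the fewest possible, and we raise the bound for intervals to $4/3$.
Our jobs have size at most $2$ and at most $3$, respectively, and for
these sizes both bounds are tight. It also follows that scheduling
unit-time multiprocessor tasks with release dates and due dates is
strongly NP-hard on three processors.

\vskip 2mm\noindent{\bf Keywords.} Complexity, Inapproximability,
Restricted assignment, Scheduling
\end{abstract}

\section{Introduction}
Maack and Jansen~\cite{MJ}, and later Maack, Pukrop and Rodriguez
Rasmussen~\cite{MPR}, studied the restricted assignment problem under
low-dimensional eligibility constraints. In this problem job $j$ has a
positive integer size $p_j$ and a nonempty set of eligible machines.
Every job has to be placed on an eligible machine, and the largest
load, or makespan, is to be minimized. In the variant $RAR(k)$, every
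machine has a {\em capacity vector} and every job has a {\em demand
vector} in $\mathbb{Z}^k$. A machine is eligible for a job if its
capacity is at least the demand in each of the $k$ coordinates, which
are called resources. In the variant $RAI$, the machines are arranged
in a line and the eligible machines of each job are consecutive. This
is a special case of $RAR(2)$: give machine $i$ the capacity $(i,-i)$,
and give a job with interval $[l,r]$ the demand $(l,-r)$.

For arbitrary eligibility sets, Lenstra, Shmoys and Tardos~\cite{LST}
gave a $2$-approximation algorithm in 1990 and showed that achieving a
ratio below $3/2$ is NP-hard. To our knowledge, no larger factor is
known to be NP-hard for restricted assignment. At the other extreme,
$RAR(1)$ has a polynomial time approximation scheme (PTAS)~\cite{OLL}.
Several resources were first considered by Bhaskara et al.~\cite{BKTW},
in connection with processing times of low rank.

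Maack and Jansen~\cite{MJ} ruled out a PTAS for $RAI$, and proved the
lower bounds $48/47$ for $RAR(2)$ and $3/2$ for $RAR(4)$. The best
bounds we know of are those of~\cite{MPR}, namely $9/8$ for $RAI$,
$8/7$ for $RAR(2)$ and $3/2$ for $RAR(3)$. The same paper gives a
$(2-1/24)$-approximation algorithm for $RAI$. Thus two is the only
number of resources for which it has remained open whether the bound
$3/2$ holds.

We show that it does: for $RAR(2)$ it is NP-complete to decide whether
makespan $2$ is achievable. For $RAI$ we classify every fixed bound $T$
on the makespan. The decision problem is polynomial for $T\le 2$ and
NP-complete for $T\ge 3$, which gives the lower bound $4/3$. This is the
exact approximation threshold of $RAI$ when the sizes are at most $3$.
For arbitrary sizes we do not determine the threshold, which now lies
between $4/3$ and $2-1/24$. We also obtain lower bounds for the max-min
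objective, and the strong NP-hardness of
$P3|r_j,p_j=1,size_j|L_{\max}$. The two-processor case of the latter
problem was solved in polynomial time by Baptiste and
Schieber~\cite{BS}, and we know of no earlier classification for three
processors.

The reductions follow the approach of Chen, Ye and Zhang~\cite{CYZ} to
low rank scheduling. They save coordinates in two ways. First, they
start from a variation of a hard problem in which different subscripts
are tied together. Second, they let a coordinate enforce only an
inequality between the subscripts of a job and a machine, and then use
an exact count of jobs to force equality. Our coordinates are the two
ends of an interval. We tie them together by a variation of 3SAT for
which the long jobs of each size have nested intervals, and we count
these jobs from the innermost interval outwards. The reductions for
$RAI$ in~\cite{MJ,MPR} also draw on~\cite{CYZ}, but they have to
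simulate a sorting process. We avoid sorting by starting from a planar
formula, so that all remaining work is done by a gadget of six or nine
machines.

\section{Inapproximability of scheduling with two resources}
This section introduces the variation of 3SAT, turns it into a
scheduling instance, and then specializes the instance to $RAR(2)$. The
first two steps are used again for $RAI$.

\subsection{A variation of the 3SAT problem}
An instance of 3SAT$'$ consists of the following parts.
\begin{itemize}
\item Nodes: there are two disjoint ordered lists $L$ and $R$. Some
disjoint triples, each formed by three consecutive nodes of one list,
are marked as {\em clause triples}. The nodes outside these triples are
{\em ordinary}.
\item Links: there is a set of {\em red} links and a set of {\em blue}
links, both contained in $L\times R$. Every node is an end of a red
link. The ends of the blue links are exactly the ordinary nodes.
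\item Order: links of the same color do not cross, that is, no two of
them, $(u,v)$ and $(u',v')$, satisfy $u<u'$ and $v>v'$.
\end{itemize}
A coloring of the nodes with red and blue is {\em valid} if every link
has an end of its own color and every clause triple contains a blue
node. The question is whether a valid coloring exists. If red is read
as true, this is a satisfiability problem with at most three literals
per clause.

We use the following theorem of de Berg and Khosravi~\cite{BK}. The
problem 3SAT remains NP-complete when the literals of each clause are
all positive or all negative, and the formula comes with a drawing of
the following kind. The variables are disjoint segments on the
$x$-axis. Each clause is a horizontal segment, above the axis if it is
positive and below the axis otherwise. It is joined to each of its at
most three variables by a vertical segment, called a {\em leg}. No two
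segments cross.

We slice such a drawing into layers and separate the even layers from
the odd ones. This folding is a standard device for book embeddings,
see~\cite{HLR}.

\begin{theorem}\label{th:sat}
3SAT$'$ is NP-complete.
\end{theorem}
\begin{proof}
Membership in NP is clear. Take a formula with a drawing as above. We
may assume that every variable occurs both positively and negatively,
since otherwise we can fix its value and delete its clauses. By
repeating a literal and drawing its new leg next to the old one, we may
also assume that every clause has exactly three legs. Move the clauses
vertically, keeping their vertical order and breaking ties arbitrarily,
so that the positive clauses lie at heights $1,3,5,\ldots$ and the
negative ones at heights $-2,-4,-6,\ldots$. This creates no crossing.

\noindent\textbf{Nodes.} Each variable is a node of height $0$. Each
point of a leg whose height is a nonzero integer is also a node. The
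nodes of even height form $L$ and those of odd height form $R$. Both
lists are sorted by increasing height, and from left to right within a
height. The three nodes on the segment of a clause form a clause
triple. They are consecutive because no other leg meets this segment.

\noindent\textbf{Links.} Along each leg, starting at its variable, we
link the nodes of consecutive heights. A link between heights $y$ and
$y+1$ is red if $y$ is even, and blue if $y$ is odd.

The colors alternate along a leg. The first link is red on a positive
leg and blue on a negative leg, and the last link is always red. Hence
the nodes of clause triples have only red links, and all other nodes
have links of both colors. Now take two links of the same color. If
they join the same two heights, both ends of the left link precede or
equal the corresponding ends of the right link. Otherwise both ends of
one link are lower than both ends of the other. In neither case do they
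cross, so we have an instance of 3SAT$'$.

\noindent\textbf{Completeness.} Given a satisfying assignment, color
the true variables red and the false ones blue. A literal is then true
exactly when its variable has the color of the first link of its leg.
On the leg of a true literal, give every inner node the color of the
next link towards the clause, and color the last node blue. On the leg
of a false literal, give every node after the variable the color of the
preceding link. Every link has an end of its color, and every clause
triple has a blue node.

\noindent\textbf{Soundness.} Given a valid coloring, set the red
variables to true and the blue ones to false. For any clause, take a
blue node of its triple and walk along its leg to the variable. The
first link we traverse is red, so its other end is red. The next link
is blue, so its other end is blue, and so on. The variable therefore
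has the color of the first link of the leg, and the literal is true.
\end{proof}

\subsection{Construction of the scheduling instance}\label{sec:con}
Fix $T\in\{2,3\}$ and an instance $I_{sat}$ of 3SAT$'$. We build a
restricted assignment instance $I_{sch}$ that has a schedule of
makespan at most $T$ if and only if $I_{sat}$ has a valid coloring.

\noindent\textbf{Machines.} The machines lie on two rays that leave a
common center, the left ray for $L$ and the right ray for $R$. On each
ray they have {\em depths} $1,2,\ldots$, counted from the center. Each
ordinary node yields an {\em ordinary block} of two consecutive
machines. Each clause triple yields a {\em clause block} of $\mu$
consecutive machines, where the constant $\mu$ is chosen later. Every
node $v$ owns two adjacent machines of its block, $\inn(v)$ and
$\out(v)$, of which $\inn(v)$ is nearer to the center. The blocks, and
the pairs within a block, follow the order of the list as the depth
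increases.

\noindent\textbf{Local jobs.} An ordinary block has one local job. It
has size $1$ and is eligible on the two machines of the block. The
block of a clause triple $w_1<w_2<w_3$ has a constant number of local
jobs, which are eligible only inside the block. They are specified in
Sections~\ref{sec:rar} and~\ref{sec:rai}. For now we need three
properties.
\begin{itemize}
\item[(C1)] Their total size is $T(\mu-3)$.
\item[(C2)] For each $i\in\{1,2,3\}$, they have a schedule of makespan
$T$ that leaves $\out(w_i)$ and the two machines $\inn(w_k)$, $k\ne i$,
empty.
\item[(C3)] If a schedule of these jobs has makespan at most $T$ and
leaves three machines of the block empty, then for some
$i\in\{1,2,3\}$ fewer than $i$ of the three have depth at most that of
$\inn(w_i)$.
\end{itemize}

\noindent\textbf{Red and blue jobs.} For a link $e=(u,v)$, let $W(e)$
be the interval of machines that extends from $\inn(u)$ through the
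center to $\inn(v)$. Let $W^+(e)=W(e)\cup\{\out(u),\out(v)\}$.

The links of one color can be listed so that their ends in $L$ and
their ends in $R$ are both nondecreasing. Cut this list between any two
consecutive links that have no common end, and call the pieces {\em
runs}. The first link of a run has two ends that occur in no earlier
link of the list, and every other link has exactly one such end. We
create the following jobs of this color.
\begin{itemize}
\item For every link $e$, a job that is eligible on $W(e)$.
\item For every run, a {\em closing job} that is eligible on $W^+(e)$,
where $e$ is the last link of the run.
\end{itemize}
Red jobs have size $T$ and blue jobs have size $T-1$. The instance can
be built in polynomial time.

Call every node {\em relevant} for red, and every ordinary node {\em
relevant} for blue. For a link $e=(u,v)$, let $N(e)$ be the set of
nodes $w$ that are relevant for the color of $e$ and satisfy $w\le u$
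in $L$ or $w\le v$ in $R$.

\begin{lemma}\label{le:count}
Each color has as many jobs as relevant nodes. For every link $e$, at
least $|N(e)|-1$ jobs of the color of $e$ are eligible only inside
$W(e)$.
\end{lemma}
\begin{proof}
A run of $k$ links has $k+1$ nodes and $k+1$ jobs, and the runs of a
color partition its relevant nodes. This proves the first claim.

The set $N(e)$ consists of the ends of $e$ and of the earlier links of
the same color. The nodes of an earlier run strictly precede the ends
of $e$. So all jobs of such a run, including its closing job, are
confined to $W(e)$, and there is one of them per node. In the run of
$e$, the links up to and including $e$ are one fewer than their ends,
and their jobs are also confined to $W(e)$.
\end{proof}

\begin{lemma}\label{le:complete}
If $I_{sat}$ has a valid coloring, then $I_{sch}$ has a schedule of
makespan $T$.
\end{lemma}
\begin{proof}
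The nodes of clause triples have only red links. We may therefore
recolor some of them red, so that each triple has exactly one blue
node.

For each node $v$ we reserve a whole machine as its {\em red place},
namely $\inn(v)$ if $v$ is red and $\out(v)$ if $v$ is blue. By (C2),
the local jobs of a clause block fit on its unreserved machines. For an
ordinary node, we put the local job on the unreserved machine, and call
the remaining $T-1$ units of that machine the {\em blue place} of the
node. For either color, every relevant node $v$ now has one place of
that color. The place is on $\inn(v)$ if $v$ has that color, and on
$\out(v)$ otherwise.

We put the jobs of each run into the places of its nodes, going through
its links in order. When we reach $e=(u,v)$, exactly two places are
free among those of the nodes of the run met so far, including $u$ and
$v$. Each of them lies in $W(e)$ unless it is on $\out(u)$ or
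$\out(v)$. They cannot both be of this kind, because then neither $u$
nor $v$ would have the color of $e$. So the job of $e$ can take one of
them. After the last link $e$, one place remains. It lies in $W^+(e)$
and receives the closing job.
\end{proof}

\begin{lemma}\label{le:sound}
If $I_{sch}$ has a schedule of makespan at most $T$, then $I_{sat}$ has
a valid coloring.
\end{lemma}
\begin{proof}
An ordinary block holds at most one red job, because of its local job.
A clause block holds at most three, by (C1). By Lemma~\ref{le:count}
there are as many red jobs as nodes, so all these bounds are attained.
Consequently a clause block holds no blue job. An ordinary block holds
at most one, since $T+1+2(T-1)>2T$.

For a node $v$, let $r(v)\ge 1$ be its position in its list. Let
$\rho(v)$ be the number of red jobs on its ray at depth at most that of
$\inn(v)$. Color $v$ red if $\rho(v)\ge r(v)$, and blue otherwise.
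Since every block holds one red job per node, this rule has a local
meaning. An ordinary node $v$ is red exactly when $\inn(v)$ holds a red
job. A node $w_i$ of a clause triple is red exactly when at least $i$
red jobs of its block lie at depth at most that of $\inn(w_i)$. A
machine with a red job holds nothing else, so by (C3) every clause
triple has a blue node.

Suppose that a red link $e=(u,v)$ has two blue ends. Then the number of
red jobs in $W(e)$ is
$$\rho(u)+\rho(v)\le r(u)+r(v)-2=|N(e)|-2,$$
which contradicts Lemma~\ref{le:count}.

Suppose that a blue link $e=(u,v)$ has two red ends. Both ends are
ordinary, so $\inn(u)$ and $\inn(v)$ are filled by red jobs. The rest
of $W(e)$ consists of whole blocks, of which $|N(e)|-2$ are ordinary.
Hence $W(e)$ holds at most $|N(e)|-2$ blue jobs, which again
contradicts Lemma~\ref{le:count}.
\end{proof}

\subsection{Factor 3/2 hardness for two resources}\label{sec:rar}
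\begin{theorem}\label{th:rar}
It is NP-complete to decide whether an instance of $RAR(2)$ with sizes
in $\{1,2\}$ has a schedule of makespan at most $2$. Hence $RAR(2)$ has
no polynomial time algorithm with approximation ratio below $3/2$,
unless $P=NP$.
\end{theorem}
\begin{proof}
Take $T=2$ and $\mu=6$. Number the machines of a clause block
$1,\ldots,6$ by increasing depth, so that $\inn(w_i)$ is machine $2i-1$
and $\out(w_i)$ is machine $2i$. The block has six local jobs of size
$1$, which are listed in Table~\ref{ta:rar}. The type of a job is used
below to define its demand.

\begin{table}[!ht]
\begin{center}
\caption{Local jobs of a clause block for $RAR(2)$}\label{ta:rar}
\begin{tabular}{|c|c|c|}
\hline Jobs & Eligible machines & Type $(s,t)$\\
\hline $\alpha$ & $1,2$ & $(1,2)$\\
\hline $\beta$ & $1,3,4$ & $(2,4)$\\
\hline $\gamma$ & $1,3,5$ & $(3,5)$\\
\hline three fillers & $1,\ldots,6$ & $(1,6)$\\
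\hline
\end{tabular}
\end{center}
\end{table}

Property (C1) is immediate. For (C2), place $\alpha,\beta,\gamma$ on
machines $1,4,1$ if $i=1$, on machines $2,3,3$ if $i=2$, and on
machines $2,4,5$ if $i=3$. This leaves the required machines empty,
namely $\{2,3,5\}$, $\{1,4,5\}$ and $\{1,3,6\}$, respectively. The
fillers take the three free units on the other machines.

For (C3), suppose that for each $i$ at least $i$ of the machines
$1,\ldots,2i-1$ are empty. Then machine $1$ is empty, so $\alpha$ is on
machine $2$. It follows that machine $3$ is empty, so $\beta$ is on
machine $4$. It follows that machine $5$ is empty, and no machine is
left for $\gamma$.

It remains to describe all eligibility sets by two resources. Put
$(h_1,\ldots,h_6)=(3,1,3,2,3,1)$ in a clause block. In an ordinary
block put $h_1=h_2=1$, and give the local job the type $(1,2)$. In both
cases a local job of type $(s,t)$ should be eligible exactly on those
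machines $i$ of its block with $h_i\ge s$ and $i\le t$. For a block
that starts at depth $q+1$, we use the vectors of Table~\ref{ta:vec}. A
red or blue job whose interval reaches depth $a$ on the left and depth
$b$ on the right gets the demand $(-a,-b)$. Adding a constant to all
entries makes them positive, if desired.

\begin{table}[!ht]
\begin{center}
\caption{Capacities and demands in a block starting at depth
$q+1$}\label{ta:vec}
\begin{tabular}{|c|c|c|}
\hline & Left ray & Right ray\\
\hline Machine $i$ of the block & $(-q-i,\ q+h_i)$ & $(q+h_i,\ -q-i)$\\
\hline Local job of type $(s,t)$ & $(-q-t,\ q+s)$ & $(q+s,\ -q-t)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The demand $(-a,-b)$ is met exactly by the left machines of depth at
most $a$ and the right machines of depth at most $b$. Consider next a
local job of a block on the right ray; the left ray is symmetric. A
left machine has a negative first coordinate. A right machine in a
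block nearer to the center has first coordinate at most $q$, because no
$h_i$ exceeds the length of its block. A right machine in a deeper
block has second coordinate below $-q-t$. So none of these machines is
eligible, and inside the block the condition is $h_i\ge s$ and
$i\le t$, as required.

The problem is in NP, and its hardness follows from
Theorem~\ref{th:sat} and Lemmas~\ref{le:complete} and~\ref{le:sound}.
As loads are integers, an algorithm with ratio below $3/2$ would find a
schedule of makespan at most $2$ whenever one exists.
\end{proof}

\section{Inapproximability of scheduling with interval restrictions}
Order the machines of Section~\ref{sec:con} from the far end of the
left ray to the far end of the right ray. Then all jobs have intervals
as their eligibility sets, except possibly the local jobs of clause
blocks. With a third job size, these can be given intervals as well.

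\subsection{Factor 4/3 hardness for intervals}\label{sec:rai}
\begin{theorem}\label{th:rai}
For every fixed integer $T\ge 3$, it is NP-complete to decide whether
an instance of $RAI$ has a schedule of makespan at most $T$. Hence
$RAI$ has no polynomial time algorithm with approximation ratio below
$4/3$, even for sizes in $\{1,2,3\}$, unless $P=NP$.
\end{theorem}
\begin{proof}
We first take $T=3$ and $\mu=9$. By increasing depth, the machines of a
clause block are
$$x_1,\ \inn(w_1),\ \out(w_1),\ x_2,\ \inn(w_2),\ \out(w_2),\ x_3,\
\inn(w_3),\ \out(w_3).$$
Table~\ref{ta:rai} lists the local jobs. Each of them is eligible on an
interval, and their total size is $12+2+4=18$, as (C1) requires.

\begin{table}[!ht]
\begin{center}
\caption{Local jobs of a clause block for $RAI$, where
$k=1,2,3$}\label{ta:rai}
\begin{tabular}{|c|c|c|}
\hline Jobs & Size & Eligible machines\\
\hline $a_k$ & $1$ & $x_k$\\
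\hline $b_k$ & $1$ & $x_k,\ \inn(w_k)$\\
\hline $c_k,\ c_k'$ & $1$ & $\inn(w_k),\ \out(w_k)$\\
\hline $z$ & $2$ & all nine\\
\hline four fillers & $1$ & all nine\\
\hline
\end{tabular}
\end{center}
\end{table}

For (C2), put $a_i$ and $z$ on $x_i$, and put $b_i,c_i,c_i'$ on
$\inn(w_i)$. For each $k\ne i$, put $a_k$, $b_k$ and a filler on $x_k$,
and put $c_k$, $c_k'$ and a filler on $\out(w_k)$. These six machines
have load $3$, and the required three are empty.

For (C3), consider a schedule of the local jobs with makespan at most
$3$ and three empty machines. No $x_k$ is empty, and $\inn(w_k)$ and
$\out(w_k)$ are never both empty. So exactly one machine of each such
pair is empty. If some $\out(w_i)$ is empty, then only $i-1$ empty
machines have depth at most that of $\inn(w_i)$, and we are done.
Otherwise every $\inn(w_k)$ is empty. Then $x_k$ holds $a_k$ and $b_k$,
while $\out(w_k)$ holds $c_k$ and $c_k'$. None of these six machines
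has room for $z$, a contradiction.

Theorem~\ref{th:sat} and Lemmas~\ref{le:complete} and~\ref{le:sound}
now give the case $T=3$, and with it the bound $4/3$. For $T>3$, add
for every machine a job of size $T-3$ that is eligible only there.
\end{proof}

\subsection{Tightness for small sizes}
The next theorem shows that Theorem~\ref{th:rai} is best possible in
two respects: the case $T=2$ is polynomial, and ratio $4/3$ is
achievable for sizes in $\{1,2,3\}$. Its proof combines known tools.
Interval constraints of the kind below were used for two job sizes
in~\cite{BS,DH,WS}, and the last step is a simple case of the rounding
in~\cite{LST}. We write $OPT$ for the optimal makespan.

\begin{theorem}\label{th:alg}
For $RAI$ with sizes in $\{1,2,3\}$, a schedule of makespan at most
$OPT+1$ can be found in polynomial time. If no job has size $3$, an
optimal schedule can be found. In particular, there is a
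$4/3$-approximation algorithm for these sizes.
\end{theorem}
\begin{proof}
Let $p$ be the largest size present. Call the jobs of size $p$ large
and the others small. For an interval $I$ of machines, consider the
jobs that are eligible only inside $I$. Let $n(I)$ be the number of
large ones, and let $s(I)$ be the total size of the small ones. For an
integer $C$, we look for integers $y_i\ge 0$, one per machine, with
$$n(I)\ \le\ \sum_{i\in I}y_i\ \le\
\left\lfloor\frac{C|I|-s(I)}{p}\right\rfloor
\qquad\mbox{for every interval } I.$$
These are difference constraints on the prefix sums of the $y_i$, with
integer bounds. A shortest path computation therefore finds an integer
solution if there is one. For $C=OPT$, the numbers of large jobs on the
machines of an optimal schedule form a solution. We try $C=1,2,\ldots$
and stop at the first success, so that $C\le OPT$.

When all eligibility sets are intervals, it suffices to check Hall's
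condition on intervals. By the left inequalities, the large jobs can
thus be assigned with at most $y_i$ of them on machine $i$. Split every
small job into pieces of size $1$. By the right inequalities, the
pieces can be assigned with at most $C-py_i$ of them on machine $i$.
All loads are now at most $C$. If $p\le 2$, no job has been divided and
the schedule is optimal.

If $p=3$, form a multigraph on the machines, with an edge for every job
of size $2$ whose pieces are on different machines. Orient it so that
the indegree and outdegree of each vertex differ by at most one, and
move each such job entirely to the head of its edge. No load grows by
more than $1$. As $OPT\ge 3$ in this case, the ratio is at most $4/3$.
\end{proof}

If all sizes are in $\{1,2\}$, the unit pieces can be assigned
optimally by a flow computation for arbitrary eligibility sets. The
same orientation then gives the well-known bound $OPT+1$. So the factor
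$3/2$ of Theorem~\ref{th:rar} is also tight for the sizes used there.

\subsection{Consequences for related problems}
In the max-min, or Santa Claus, version of restricted assignment, the
smallest load is to be maximized. As with the reductions of~\cite{MPR},
our bounds carry over because the total size is exactly tight.

\begin{corollary}
Unless $P=NP$, the max-min version cannot be approximated in polynomial
time within a factor below $2$ for two resources, or within a factor
below $3/2$ for intervals.
\end{corollary}
\begin{proof}
By Lemma~\ref{le:count} and (C1), the total size in $I_{sch}$ is $T$
times the number of machines. So the smallest load is $T$ if the
makespan is $T$, and it is at most $T-1$ otherwise. Apply this to the
instances of Section~\ref{sec:rar}, where $T=2$, and of
Section~\ref{sec:rai}, where $T=3$.
\end{proof}

In the problem $Pm|r_j,p_j=1,size_j|L_{\max}$, task $j$ has a release
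date and a due date, and needs any $size_j$ of the $m$ identical
processors simultaneously for one unit of time, without preemption. The
maximum lateness $L_{\max}$ is to be minimized. The case $m=2$ is
polynomial~\cite{BS}, and the next result covers all larger values.

\begin{corollary}
For every fixed $m\ge 3$, the problem $Pm|r_j,p_j=1,size_j|L_{\max}$ is
strongly NP-hard.
\end{corollary}
\begin{proof}
Take an instance of Theorem~\ref{th:rai} with $T=m$, number its
machines $1,2,\ldots$ along the line, and identify machine $i$ with the
time slot $[i-1,i)$. A job of size $p$ with interval $[l,r]$ becomes a
task that needs $p$ processors and has release date $l-1$ and due date
$r$. A schedule of makespan at most $m$ gives a schedule of the tasks
with $L_{\max}\le 0$. Conversely, take a schedule with $L_{\max}\le 0$
and round all starting times down. The tasks that now share a slot were
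all running just before the end of that slot, so together they need at
most $m$ processors. They also stay within their windows, which gives a
schedule of the jobs with makespan at most $m$. All numbers involved
are polynomially bounded.
\end{proof}

\end{document}
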